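\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Collapse and non-degeneration of the EMSS]{Collapse and non-degeneration of the Eilenberg-Moore spectral sequence in string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P50, 55T20, 55P35, 16E40}
\keywords{String topology, loop homology, formality, Poincar\'e duality space, Eilenberg-Moore spectral sequence}

\begin{abstract}
We compare the collapse of the Eilenberg-Moore spectral sequence for the loop homology of a simply-connected Poincar\'e duality space with the formality of that space. The two are equivalent in characteristic zero, and in characteristic $p$ up to dimension $p+3$. For every prime $p$, we construct a closed manifold of dimension $150p$ which is not formal modulo $p$ although its spectral sequence collapses. We also construct closed manifolds for which the differential is non-zero on every page. Over the rationals, such manifolds exist exactly in dimensions at least $7$.
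\end{abstract}

\maketitle

\section{Introduction}

Throughout, (co)homology and cochains are taken over a field $\K$. A space $X$ is called {\it $\K$-formal} if $C^*(X)$ is quasi-isomorphic to $H^*(X)$ as an associative differential graded algebra (DGA). A single index on Hochschild cohomology denotes the total degree.

Let $M$ be a simply-connected Poincar\'e duality space of dimension $d$, and let ${\mathbb H}_*(LM)=H_{*+d}(LM)$ be its loop homology. Kuribayashi, Menichi and Naito \cite{KMN1} showed that the dual of the Eilenberg-Moore spectral sequence (EMSS) for $H^*(LM)$ is a spectral sequence of algebras
$$
{\mathbb E}_2^{*,*}\cong HH^{*,*}(H^*(M),H^*(M))\ \Longrightarrow\ {\mathbb H}_{-*}(LM).
$$
In \cite{KMN2} they used it to compute the loop homology of spaces with monogenic cohomology, of certain Stiefel manifolds and of certain homogeneous spaces. These computations depend on collapse at the $E_2$-term, a phenomenon studied earlier by Smith \cite{Sm} and Kuribayashi \cite{Ku}.

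The EMSS collapses when $M$ is $\K$-formal. Two questions therefore govern the scope of the method. Is formality the only reason for collapse? If the EMSS does not collapse, must it degenerate at some later page? We answer both questions. The answer to the first depends on the characteristic.

\begin{thm}\label{thm:formal}
Let $M$ be an $r$-connected Poincar\'e duality space of dimension $d$, where $r\geq 1$, and put $H=H^*(M)$. Suppose that the characteristic of $\K$ is zero or greater than $\frac{d-2}{r}-2$. Then the following conditions are equivalent.

{\rm (i)} $M$ is $\K$-formal.

{\rm (ii)} The EMSS collapses at the $E_2$-term.

{\rm (iii)} ${\mathbb H}_{-*}(LM)\cong HH^*(H,H)$ as graded vector spaces.

{\rm (iv)} $\dim H_{d-1}(LM)=\dim HH^1(H,H)$.

\noindent
If $M$ is a closed manifold, they are also equivalent to the existence of an isomorphism of algebras in {\rm (iii)}.
\end{thm}

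Our main result shows that this criterion fails at every prime.

\begin{thm}\label{thm:modp}
For every prime $p$, there is a simply-connected closed smooth manifold $M$ of dimension $150p$ which is not ${\mathbb F}_p$-formal and whose EMSS over ${\mathbb F}_p$ collapses at the $E_2$-term.
\end{thm}

The least dimension of such a manifold thus lies between $p+4$ and $150p$. In particular, for $r=1$ the bound in Theorem \ref{thm:formal} is sharp up to a constant factor. The second question has a negative answer over every field.

\begin{thm}\label{thm:infinite}
{\rm (1)} For every $d\geq 11$, there is a simply-connected closed smooth $d$-manifold whose EMSS, over every field, has $d_r\neq 0$ for all $r\geq 2$.

{\rm (2)} Over ${\mathbb Q}$, a simply-connected closed smooth $d$-manifold with $d_r\neq 0$ for all $r\geq 2$ exists if and only if $d\geq 7$.
\end{thm}

The idea behind Theorem \ref{thm:formal} is known. Formality is detected by lifting the grading of the cohomology, as in the work of Sullivan \cite[Theorem 12.7]{Su} and Kaledin \cite{Kal}. In characteristic zero, Manetti \cite{Ma} and Melani and Rubi\'o \cite{MR} expressed this as the survival of the Euler derivation in a spectral sequence. We combine their argument with Poincar\'e duality. Berglund and B\"orjeson \cite{BB} also discuss the obstructions to formality in connection with loop homology.

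The new constructions are those in Theorems \ref{thm:modp} and \ref{thm:infinite}. The latter is analogous to the constructions by Anick \cite{An} and Avramov \cite{Av} of loop spaces with torsion of all orders, with a deformation parameter in place of a prime. For the former, it is not enough that the Euler derivation survives: every class in an exponentially growing $E_2$-term has to survive. We achieve this by describing the Hochschild complex in terms of closed polygons with sides on a quadric cone and on coordinate hyperplanes, and then deforming the cone.

Section 2 contains the proof of Theorem \ref{thm:formal}. In Section 3 we recall the description of Hochschild homology by cyclic words and deduce Theorem \ref{thm:infinite}. The deformation is studied in Section 4. It is realized by a manifold in Section 5, where Theorem \ref{thm:modp} is proved.

\section{The EMSS and formality}

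For a simply-connected space $X$ of finite type, Jones \cite{J} gives an isomorphism $H^*(LX)\cong HH_*(C^*(X))$. From the $E_2$-term on, the classical EMSS is the spectral sequence of the filtration of the Hochschild complex by bar length. We may compute it from a strictly unital minimal $A_\infty$-model $(H^*(X),m_2,m_3,\dots)$ of $C^*(X)$; see \cite{Kad}. It is of finite type. Hence it collapses if and only if $H^*(LX)$ and $HH_*(H^*(X))$ have the same dimension in each degree.

For a Poincar\'e duality space $M$, the class of the constant loops
$$[M]\in H_d(LM)\cong HH^{-d}(C^*(M),C^*(M)^\vee)$$
is a derived bimodule map which induces Poincar\'e duality in cohomology. It is therefore an equivalence, and
\begin{equation}\label{eq:CJ}
{\mathbb H}_{-*}(LM)\cong HH^*(C^*(M),C^*(M)).
\end{equation}
For a closed manifold the two sides are isomorphic as algebras; see \cite{CJ} and \cite{FTV}.

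\begin{proof}[Proof of Theorem \ref{thm:formal}]
The remarks above give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). They also show that (i) yields an isomorphism of algebras when $M$ is a manifold.

Assume (iv), and choose a minimal model $(H,m)$. Suppose inductively that $m_j=0$ for $3\leq j<k$, where $k\geq 3$. The operation $m_k$ takes values in degrees at least $k(r+1)+2-k=kr+2$. It vanishes if $kr+2>d$, so we may assume that $k-2$ is invertible in $\K$.

Filter the normalized Hochschild cochain complex of $(H,m)$ by arity. The resulting spectral sequence is of finite type and has $E_2=HH^{*,*}(H,H)$. By (iv) and \eqref{eq:CJ}, every class of total degree $1$ survives. In particular the Euler derivation $\varepsilon(a)=|a|a$ is the leading term of a cocycle
$$\xi=\varepsilon+\xi_2+\xi_3+\cdots,$$
where $\xi_j$ has arity $j$. Since $m_k$ has degree $2-k$, we have $[m_k,\varepsilon]=\pm(k-2)m_k$. The component of arity $k$ in the equation $[m,\xi]=0$ is thus
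$$\pm(k-2)m_k+[m_2,\xi_{k-1}]=0.$$
Hence $m_k$ is a Hochschild coboundary. An $A_\infty$-isomorphism whose components are the identity and a suitable multiple of $\xi_{k-1}$ removes $m_k$ and leaves the lower operations unchanged. After finitely many steps all higher operations vanish, which proves (i).
\end{proof}

\section{A method for computing the EMSS by cyclic words}

We recall a standard computation, working over a commutative ground ring. Let $T$ be a simply-connected minimal $A_\infty$-algebra which is free of finite rank, and let $U$ be the dual of its bar construction. The dual of the Hochschild complex of $T$ computes $HH_*(U)$; see \cite{JM}.

Suppose that $T=T'\oplus I$, where $T'$ is a subalgebra and $I$ is an ideal. Suppose also that the dual bar construction of $T'$ maps quasi-isomorphically onto an algebra $R$ with zero differential, free over the ground ring. Then we may replace $U$ by the tensor algebra
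$$U=(T_R(V),\partial+\delta),\qquad V=R\otimes E\otimes R,$$
where $E$ is the shifted dual of $I$. Here $\partial$ is the part of the differential which preserves $V$, and $\delta$ increases the tensor length.

Write $(V,\partial)$ as a direct sum of complexes of free bimodules, which we call {\it letters}. For a word $w=V_1\cdots V_j$ in these letters, put
$$K(w)=(V_1\otimes_R\cdots\otimes_R V_j)\otimes_{R^e}R.$$
Let $t$ be the rotation of words, with the Koszul sign, and let $\ell$ be the least period of $w$ under rotation. We define
$$L(w)=\Cone\bigl(1-t^{\ell}:K(w)\to K(w)\bigr).$$
If $w$ is aperiodic, that is, if $\ell=j$, then $L(w)$ is the sum of $K(w)$ and its suspension.

\begin{lem}\label{lem:words}
The homology $HH_*(U)$ is the direct sum of $HH_*(R)$ and the homology of a complex filtered by the length of words. The $E_1$-term of this complex is the sum of the groups $H(L(w))$ over all non-empty cyclic words $w$. If $\delta=0$, there are no further differentials.
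\end{lem}

\begin{proof}
Apply $-\otimes^{\mathbb L}_{U^e}U$ to the exact sequence
$$0\to U\otimes_RV\otimes_RU\to U\otimes_RU\to U\to 0.$$
The positive tensor powers of $V$ are free $R$-bimodules. We therefore obtain the sum of the Hochschild complex of $R$ and the cone of a map $1-t$ between two copies of $\bigoplus_wK(w)$. On both copies the length-preserving part of the differential is $\partial$, and the rest is induced by $\delta$. For the differential $\partial$, the cone of $1-t$ on the sum of the distinct rotations of $K(w)$ is quasi-isomorphic to $L(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Consider $(S^3\times(S^2\vee S^2))\vee S^2\vee S^2$, and name the five spheres $y,u,e,a,b$ in this order. Attach a $4$-cell and a $5$-cell along the Whitehead products $[a,e]$ and $[a,y]\pm[[a,u],u]$, and call the result $X$. The Adams-Hilton model \cite{AH} of $X$ has a decomposable differential, so it is the dual bar construction of a minimal model of $C^*(X)$. With suitable signs, the two new generators have differentials
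$$[a,e]\qquad\text{and}\qquad [a,y]-[[a,u],u].$$
The last term is the only cubic term in the model.

Multiply this term by a variable $s$ of degree zero. The Hochschild differential over $\K[s]$ is then $b_2+sb_3$, where $b_k$ lowers the bar length by $k-1$. This is the Rees complex of the filtration which defines the EMSS. Consequently, a summand $\K[s]/(s^j)$ in its homology, or in that of its dual, implies that $d_{j+1}\neq0$.

We apply Lemma \ref{lem:words} over $\K[s]$ with $R=\K[s][y]\otimes T(u,e)$. Here $\delta=0$ and there are two letters: the complex $V_1$ generated by $a$ and the two new generators, and the free bimodule $V_2$ on $b$. The word $V_1V_2$ is aperiodic and $K(V_1V_2)\cong V_1$. Thus the cokernel of the two-term complex $V_1$ is a direct summand of the Hochschild homology.

Since $R$ is a Hopf algebra, the right adjoint action followed by right multiplication identifies $R\otimes R$ with $RaR$. It identifies the cokernel with $Q\otimes_{\K[s]}R$, where
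$$Q=R/\bigl(eR+(y-su^2)R\bigr).$$
The quotient $R/(y-su^2)R$ is $\K[s]\otimes T(u,e)$, and $y^jw$ maps to $s^ju^{2j}w$. The image of $eR$ is therefore spanned by the elements $s^ju^{2j}ew$, where $j\geq0$ and $w$ is a monomial in $u$ and $e$. So $u^{2j}e$ generates a direct summand $\K[s]/(s^j)$ of $Q$. We conclude that $d_r\neq 0$ for all $r\geq 2$ in the EMSS for $LX$.

For $d\geq11$, embed a $5$-dimensional polyhedron homotopy equivalent to $X$ in ${\mathbb R}^d$. The double $M$ of a smooth regular neighborhood is simply-connected and has $X$ as a homotopy retract. The EMSS for $LX$ is a direct summand of that for $LM$. This proves (1).

Over ${\mathbb Q}$, choose a finite dimensional commutative model $A$ of $X$ with $A^0={\mathbb Q}$, $A^1=0$ and $A^{>5}=0$. For $d\geq7$, the trivial extension $A\ltimes A^\vee[-d]$ is a simply-connected Poincar\'e duality algebra which retracts onto $A$. When $4$ divides $d$, its intersection form is hyperbolic. By the realization theorem of Sullivan \cite[Theorem 13.2]{Su} and Barge, applied with zero Pontrjagin classes, it is a model of a simply-connected closed smooth manifold. The retraction again gives $d_r\neq0$ for all $r\geq2$. Finally, simply-connected closed manifolds of dimension at most $6$ are rationally formal \cite{NM}, so their EMSS collapses. This proves (2).
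\end{proof}

\section{A deformation with flat Hochschild homology}

In the rest of the paper $\K={\mathbb F}_p$. Let $\Lambda=\wedge(x_1,\dots,x_4)$ with $|x_i|=3$, and put
$$R=\Ext_\Lambda(\K,\K)=\K[z_1,\dots,z_4],$$
where each $z_i$ has lower degree $2$. We write $R^e=\K[z,z']=\Ext_{\Lambda^e}(\K,\K)$ and $c=z-z'$. Let $G=\K[g]$, where $g$ has upper degree $4p$, and let $S=G/(g^2)$. Consider the matrices
$$
\Phi_i(c)=(c_i)\quad(1\leq i\leq4),\qquad
\Phi_5(c)=\begin{pmatrix}c_1+gc_1^{2p+1}&c_2\\ c_3&c_4\end{pmatrix}.
$$
All their entries have lower degree $2$. Fix the odd integers
$$n_i=30p+9+(6p+2)(i-1)\qquad(1\leq i\leq5).$$

The matrix $\Phi_i(z-z')$ defines a derived map between sums of shifted trivial bimodules over the $G$-algebra $G\otimes\Lambda$. Let $N_i$ be its cone. This is a minimal $A_\infty$-bimodule, free over $G$, whose basis we place in degrees $n_i+1$ and $n_i+4$. Explicitly, a monomial $z_j^k{z_j'}^l$ in an entry gives an operation from a lower basis element to an upper one, with $k$ inputs $x_j$ on the left and $l$ on the right. Define trivial extensions
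$$
A=(G\otimes\Lambda)\ltimes\bigoplus_{i=1}^5N_i,\qquad T=A\ltimes A^\vee[-(144p+2)],
$$
where the dual is taken over $G$. The variable $g$ occurs only in $m_{2p+2}$, and $T_0=T/gT$ is a graded algebra without higher operations. We write $T_S=S\otimes_GT$.

\begin{prop}\label{prop:flat}
The Hochschild homology of $T_S$ relative to $S$ is a free $S$-module.
\end{prop}

We work over $S$ until the end of this section. An object is called {\it constant} if it is obtained from $\K$ by extension of scalars. We shall use the fact that free $S$-modules are injective. It implies that if a map between free modules has free kernel, then its image and cokernel are free. The kernel is free whenever each element of the kernel modulo $g$ lifts to an element of the kernel.

Apply Section 3 to $T_S$ and its subalgebra $S\otimes\Lambda$. There are eleven letters, and each has an auxiliary grading which we call the {\it height}.
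\begin{itemize}
\item The bimodule $N_i$ gives the two-term complex $\cP_i$ with matrix $\Phi_i(z-z')$, in heights $1$ and $0$. It resolves its cokernel $\theta_i$.
\item The bimodule $N_i^\vee$ gives the two-term complex $\cP_i^*$ whose matrix is, up to sign, the transpose of $\Phi_i(z'-z)$. It also lies in heights $1$ and $0$.
\item The bimodule $\Lambda^\vee$, which is a shift of $\Lambda$, gives the Koszul resolution $\cW$ of the diagonal bimodule $R$. Its basis elements $w_I$, for $I\subset\{1,2,3,4\}$, have height $|I|$.
\end{itemize}
The only remaining operations of $T$ are the evaluation pairings of $N_i$ and $N_i^\vee$ into $\Lambda^\vee$. They give
$$\delta:\cW\to\bigoplus_i\bigl(\cP_i\otimes_R\cP_i^*\ \oplus\ \cP_i^*\otimes_R\cP_i\bigr).$$
The action of the unit on $N_i$ contributes terms from height $4$ to height $1$. The operations with inputs $x_j$ contribute terms from height $3$ to height $0$. So $\delta$ lowers the height by $3$, while $\partial$ lowers it by $1$. In a mapping cone we raise the height of the source by $1$. Then the $r$th differential in the spectral sequence of Lemma \ref{lem:words} lowers the height by $2r+1$.

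\begin{lem}\label{lem:polygon}
For every word $w$, the modules $H(K(w))$ and $H(L(w))$ are free over $S$. If $w$ is not a power of $\cW$, they are concentrated in heights at most $1$ and at most $2$, respectively.
\end{lem}

\begin{proof}
The complexes for the powers of $\cW$ are constant. For any other word, let $\bar w$ be obtained by deleting the letters $\cW$. The augmentation $\cW\to R$ gives a quasi-isomorphism $K(w)\to K(\bar w)$. Up to a sign character, it is equivariant for the group $\Gamma$ of rotations fixing $w$. The group $\Gamma$ permutes the letters of $\bar w$ freely.

Let $j$ be the length of $\bar w$. Then $K(\bar w)$ is a tensor product of $j$ two-term complexes over $S[z^{(1)},\dots,z^{(j)}]$. The $k$th matrix is evaluated, up to sign, on the side $c^{(k)}=z^{(k)}-z^{(k+1)}$ of a closed polygon.

First set $g=0$. Let $C_i\subset{\mathbb A}^4$ be the zero set of $\det\Phi_i$. It is a hyperplane for $i\leq4$ and the quadric cone $c_1c_4=c_2c_3$ for $i=5$. The variables $z^{(1)},c^{(1)},\dots,c^{(j-1)}$ are independent. Hence the first $j-1$ factors resolve a Cohen-Macaulay module with irreducible support
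$${\mathbb A}^4\times C_{i_1}\times\cdots\times C_{i_{j-1}}.$$
It follows that the homology lies in heights at most $1$. It lies in height $0$ unless the determinant of the last matrix vanishes on the whole support, that is, unless
\begin{equation}\label{eq:sum}
C_{i_1}+\cdots+C_{i_{j-1}}\subset C_{i_j}.
\end{equation}
The same bounds on the height then hold over $S$. We prove freeness in three cases.

{\it Case 1: $j=1$, or no letter has index $5$.} The complex $K(\bar w)$ is constant, together with its $\Gamma$-action. For $j=1$ this is because $\Phi_i(0)=0$.

{\it Case 2: $j=2$ and both letters have index $5$.} Consider the automorphism of $S[z,z']$ given by
$$z_1\mapsto z_1(1+gc_1^{2p}),\qquad z_1'\mapsto z_1'(1+gc_1^{2p})$$
and fixing the other variables. It sends $c_1$ to $c_1+gc_1^{2p+1}$, and it commutes with the exchange of $z$ and $z'$. So $K(\bar w)$ is equivariantly isomorphic to a constant complex.

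{\it Case 3: all other words.} Rotate the word so that $i_1=5$. If $j=2$, then \eqref{eq:sum} fails because $C_5$ lies in no hyperplane. If $j\geq3$, it fails because $C_5+C_{i_2}$ is dense. Indeed, otherwise its closure would be an irreducible hypersurface equal to both $C_5$ and $C_{i_2}$, and $C_5$ would be closed under addition. Thus the homology at $g=0$ is a module $F$ in height $0$.

We must also control the action of $\Gamma$, whose order may be divisible by $p$. Give the $k$th letter its own parameter $g_k$, and work over $\K[g_1,\dots,g_j]/(g_1,\dots,g_j)^2$. The resulting complex is free over this ring, and its reduction has homology only in height $0$. Its homology $\widetilde F$ therefore fits into an exact sequence of $\K\Gamma$-modules
$$0\to\bigoplus_{k=1}^jg_kF\to\widetilde F\to F\to0.$$
Since $\Gamma$ permutes the $g_k$ freely, the left term is a free, and hence injective, $\K\Gamma$-module. So the sequence splits. Substituting $g_k=g$, we obtain an equivariant isomorphism $H(K(w))\cong S\otimes F$. The kernel and the cokernel of $1-t^\ell$ on this module are free, which completes the proof.
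\end{proof}

Next we determine the infinitesimal symmetries of the five bimodules. The difference of the left and right actions defines a map
$$\alpha:S\otimes HH^*(R,R)\to\bigoplus_i\Ext^*_{S\otimes R^e}(\theta_i,\theta_i).$$
It sends a polynomial $f$ to multiplication by $f(z)-f(z')$. It sends a vector field $\xi=\sum\xi_j\,\partial/\partial z_j$ to the classes of the matrices
\begin{equation}\label{eq:variation}
\sum_j\bigl(\xi_j(z)-\xi_j(z')\bigr)\frac{\partial\Phi_i}{\partial c_j}.
\end{equation}
It vanishes on higher polyvector fields, since $\theta_i$ has projective dimension one.

\begin{lem}\label{lem:symmetry}
The kernel and the cokernel of $\alpha$ are free over $S$.
\end{lem}

\begin{proof}
The target is $\bigoplus_iH(K(\cP_i\cP_i^*))$, which is free by Lemma \ref{lem:polygon}. It suffices to lift the kernel at $g=0$.

If $c_i$ divides $f(z)-f(z')$, then $f$ depends only on $z_i$. Hence the polynomials in the kernel are the constants, and these lift.

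For the same reason, a vector field $\xi$ in the kernel has $\xi_i=\xi_i(z_i)$ for each $i$. Put $u_i=(\xi_i(z_i)-\xi_i(z_i'))/c_i$ and $q=c_1c_4-c_2c_3$. The matrix \eqref{eq:variation} for $i=5$ has the form $B\Phi_5+\Phi_5B'$. The corresponding derivative of the determinant is then a multiple of $q$, so that
$$(u_1+u_4)c_1c_4-(u_2+u_3)c_2c_3\in(q).$$
As $q$ is irreducible, it divides $u_1+u_4-u_2-u_3$. Setting $z_k=z_k'=0$ for all $k\neq i$ makes $q$ vanish, and shows that $u_i$ is a constant $\lambda_i$. Thus $\xi$ is the sum of a constant vector field and $\sum\lambda_iz_i\,\partial/\partial z_i$, where $\lambda_1+\lambda_4=\lambda_2+\lambda_3$.

Constant vector fields lie in the kernel over $S$. In characteristic $p$ we have
$$c_1\frac{\partial}{\partial c_1}\bigl(c_1+gc_1^{2p+1}\bigr)=c_1+gc_1^{2p+1}.$$
So over $S$ the diagonal field still multiplies the four entries of $\Phi_5$ by $\lambda_1,\dots,\lambda_4$. Since $\lambda_1+\lambda_4=\lambda_2+\lambda_3$, the result is $B\Phi_5+\Phi_5B'$ for constant diagonal matrices $B$ and $B'$. Hence $\xi$ lifts.
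\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
As $S$ is self-injective, it suffices to prove that $HH_*(U)$ is free. The differential preserves the weights
$$a_i=\#\cP_i-\#\cP_i^*,\qquad b=\#\cW+\sum_i\#\cP_i^*,$$
and only finitely many words have given weights. By Lemma \ref{lem:polygon}, the $E_1$-term in Lemma \ref{lem:words} is free. Its differentials lower the height by at least $3$, so they vanish on every word other than a power of $\cW$. It remains to treat the weights $a=0$ and $b=k\geq1$.

Suppose that $k=1$. The part of the Hochschild homology of $A\ltimes A^\vee$ which is linear in $A^\vee$ is the sum of two shifted copies of $HH_*(A,A^\vee)$. The dual of this module is $HH^*(A,A)$. A cochain of weight $a=0$ on $A$ either involves only $\Lambda$, or has one input and its output in the same $N_i$. Thus this part of $HH^*(A,A)$ is an extension of the kernel by the cokernel of the difference of the two actions
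$$S\otimes HH^*(\Lambda,\Lambda)\to\bigoplus_i\Ext_{S\otimes\Lambda^e}(N_i,N_i).$$
Koszul duality identifies this map with $\alpha$, and Lemma \ref{lem:symmetry} gives freeness.

Suppose that $k\geq2$. Let $\Theta$ be one of the ten products $\cP_i\cP_i^*$ and $\cP_i^*\cP_i$. Applying $\delta$ to the last letter gives a map
$$\varphi_\Theta:K(\cW^k)\to K(\cW^{k-1}\Theta).$$
The ten target words are aperiodic and distinct as cyclic words. Regarding $\Theta$ as a single letter changes their cones only by quasi-isomorphisms compatible with $\delta$. Hence the corresponding component of the first differential $D_1$ is obtained by applying $\Cone(1-t)$ to the equivariant map
$$\sum_{l=0}^{k-1}t^l\otimes\varphi_\Theta t^{-l}:K(\cW^k)\to\K[{\mathbb Z}/k]\otimes K(\cW^{k-1}\Theta).$$
This construction is natural in the target and depends only on the homotopy class of $\varphi_\Theta$.

Let $\varphi'$ collect the components with $i\leq4$, and $\varphi''$ those with $i=5$. The map $\varphi'$ is constant. The homology of $K(\cW^k)$ is free over $S\otimes R$ on the $w_I$. For $i\leq4$, the homology of $K(\cW^{k-1}\cP_i\cP_i^*)$ is $S[z,z']/(c_i)$ in each of the heights $0$ and $1$. This component of $\varphi'$ sends $fw_{\{1,2,3,4\}}$ to $\pm f(z)$ in height $1$. It sends $\sum_jf_jw_{\{1,2,3,4\}\setminus\{j\}}$ to $\pm f_i(z)$ in height $0$. Therefore $H(\varphi')$ is split injective in heights $3$ and $4$. In lower heights $H(\varphi'')$ is zero.

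All these complexes are bounded in height, are free over $S$, and have free homology. So they are homotopy equivalent to their homology, and $\varphi''$ factors through $\varphi'$ up to homotopy. By naturality, the kernel of $D_1$ on $H(L(\cW^k))$ equals the kernel of its components with $i\leq4$. This kernel is constant, and hence the $E_2$-term is free.

A later differential could only start in height $5$. That part of $H(L(\cW^k))$ consists of the $t$-invariant classes of height $4$ in $H(K(\cW^k))$, and $D_1$ is injective on it because $H(\varphi')$ is. Thus $E_2=E_\infty$, and the abutment is free.
\end{proof}

\section{Non-formal manifolds whose EMSS collapses}

Let $P={\mathbb C}P^{3p-1}$ and $J=H^*(P)=\K[v]/(v^{3p})$. We make $J$ into a $G$-algebra by $g\mapsto v^{2p}$. This element has square zero and derivative zero. These two properties will make the first order statement of Proposition \ref{prop:flat} sufficient.

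\begin{lem}\label{lem:squarezero}
Let $D=D'\oplus I$ be a DGA, where $D'$ is a sub-DGA with simply-connected cohomology and $I$ is a differential ideal. If $H(I)$ is concentrated in degrees $a,\dots,2a-1$ for some $a\geq2$, then $D$ is quasi-isomorphic to the trivial extension $D'\ltimes I$.
\end{lem}

\begin{proof}
Transfer both structures to strictly unital minimal models, using the same contraction, chosen to respect the decomposition. An operation $m_k$ with at least two inputs in $H(I)$ takes values in $H(I)$, in degrees at least $2a+2(k-2)+2-k\geq2a$. So it vanishes. The other operations do not involve the product on $I$, and they agree in the two models.
\end{proof}

\begin{prop}\label{prop:realize}
There is a simply-connected closed smooth manifold $M$ of dimension $150p$ such that $J\otimes_GT$ is a minimal model of $C^*(M)$. In particular $H^*(M)\cong J\otimes T_0$ as algebras.
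\end{prop}

\begin{proof}
The cells of $P/{\mathbb C}P^{2p-1}$ lie in dimensions from $4p$ to $6p-2$. The only $p$-local obstruction to splitting off the bottom cell stably is detected by the reduced power $\mathrm{P}^1$, or by $Sq^2$ if $p=2$. This operation vanishes on $v^{2p}$. Hence there is a stable cohomotopy class $\gamma$ of $P$ whose Hurewicz image modulo $p$ is $v^{2p}$.

Put $B=(S^3)^4$ and $Y=P\times B$. Both factors are formal, so that $C^*(Y)\simeq J\otimes\Lambda$. Let $\cS$ be the parametrized spectrum over $Y$ obtained by pushing forward the constant sphere spectrum along $P\times\{*\}\to Y$. Its fibre is $\Sigma^\infty\Omega B_+$. It has the endomorphism $\gamma$, and four endomorphisms $\zeta_i$ given by the maps $S^2\to\Omega S^3\to\Omega B$.

Taking cochains is an exact functor from parametrized spectra to $C^*(Y)$-bimodules, and it sends $\cS$ to $J\otimes\K$. The map $\zeta_i$ induces an element of $\Ext_{\Lambda^e}(\K,\K)$. This element restricts to $z_i$ for one-sided modules, and its composite with $\Lambda\to\K$ is zero. So it equals $z_i-z_i'$. The map $\gamma$ induces the image of $v^{2p}$ under the ring homomorphism
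$$H^*(P)\to HH^*(C^*(P),C^*(P))\cong HH^*(J,J).$$
The even part of $HH^*(J,J)$ is $J[\tau]$ with $|\tau|=2-6p$; see \cite[Section 2]{KMN2}. In degree $2$ it is spanned by $v$. Thus $\gamma$ induces multiplication by $v^{2p}$.

Substitute $\zeta_j$ for $c_j$ and $\gamma$ for $g$ in the matrix $\Phi_i$. This gives a map between sums of copies of $\Sigma^{n_i+3}\cS$ and $\Sigma^{n_i+1}\cS$. Since $n_i+3+\dim P<2n_i$, the fibrewise suspension theorem realizes it by a map of retractive spaces over $Y$. Let $X$ be the fibrewise wedge of the five mapping cones. It is a simply-connected finite complex. The cells of $(X,Y)$ lie in dimensions from $30p+10$ to $60p+19$, and $C^*(X,Y)\simeq J\otimes_G\bigoplus_iN_i$ as a bimodule. By Lemma \ref{lem:squarezero},
$$C^*(X)\simeq J\otimes_GA.$$

Let $d=150p$, so that $d>2\dim X$. Embed a polyhedral model of $X$ in ${\mathbb R}^d$, let $W$ be a smooth regular neighborhood, and let $M$ be the double of $W$. Then $M$ is simply-connected and retracts onto $W\simeq X$. Lefschetz duality gives
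$$C^*(M,W)\simeq C^*(W,\partial W)\simeq C^*(X)^\vee[-d].$$
This is an equivalence of modules over the $E_\infty$-algebra of cochains, and hence of bimodules. A second application of Lemma \ref{lem:squarezero} yields $C^*(M)\simeq C^*(X)\ltimes C^*(X)^\vee[-d]$. Finally $J$ is a commutative Poincar\'e duality algebra of dimension $6p-2$, and $d-(6p-2)=144p+2$. So this trivial extension is $J\otimes_GT$.
\end{proof}

\begin{prop}\label{prop:collapse}
The EMSS of $M$ collapses at the $E_2$-term.
\end{prop}

\begin{proof}
Write $C(-)$ for the Hochschild complex over $\K$, and $C(-/G)$ for the one over $G$. Replace $T$ by a $G$-flat DGA and $J$ by its Koszul resolution over $\K[v]$. Comparing the cyclic bar constructions level by level gives
$$C(J\otimes_GT)\simeq C(T)\otimes^{\mathbb L}_{C(G)}C(J).$$

For a polynomial ring in one variable, the projection of the Hochschild complex onto the differential forms is a natural quasi-isomorphism of commutative DGAs. Since $d(v^{2p})=0$, the map $\Omega^*_G\to\Omega^*_{\K[v]}$ factors through $G$. It follows that the $C(G)$-module $C(J)$ is equivalent to the restriction of a differential graded $G$-module along $C(G)\to G$. Every such $G$-module is quasi-isomorphic to its homology. Here the homology is $HH_*(J)$, which is annihilated by $g^2$. Therefore
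$$C(J\otimes_GT)\simeq C(T/G)\otimes_G^{\mathbb L}HH_*(J)\simeq C(T_S/S)\otimes_S^{\mathbb L}HH_*(J).$$
By Proposition \ref{prop:flat}, the homology of $C(T_S/S)$ is isomorphic to $S\otimes HH_*(T_0)$. Hence
$$H^*(LM)\cong HH_*(T_0)\otimes HH_*(J)\cong HH_*(H^*(M))$$
as graded vector spaces, and the EMSS collapses.
\end{proof}

\begin{prop}\label{prop:nonformal}
The manifold $M$ is not ${\mathbb F}_p$-formal.
\end{prop}

\begin{proof}
Regard $J$ as a module over $J\otimes_GT$ and over $H=J\otimes T_0$ by the projections. Put
$$\cE=\Ext_{J\otimes_GT}(J,J),\qquad \cE_0=\Ext_H(J,J).$$
These are the homology algebras of $J\otimes_SU$, where $g$ acts on $J$ as $v^{2p}$ and as $0$, respectively. We use lower degrees, so that $v$ has degree $-2$.

In both algebras the elements of degree at most $2$ lie in, and generate, the evenly graded subalgebra $\cR=J\otimes R$. Words of length at least two, and words containing $\cP_i^*$ or $\cW$, contribute only in degrees greater than $n_5$. The bimodule $J\otimes_S\theta_i$ is generated in the odd degree $n_i$, and it vanishes in degrees below $n_i-6p+2$. Hence the $\cR$-subbimodule generated by the elements of odd degree at most $n_i$ is $\bigoplus_{k\leq i}J\otimes_S\theta_k$. This filtration is thus determined by the graded algebra alone.

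The annihilator of $J\otimes_S\theta_i$ in $J[z,z']$ is generated by $\det\Phi_i$. This is clear for $i\leq4$. For $i=5$, if $f$ annihilates the cokernel, then multiplication by the adjugate matrix shows that $fc_2\in(\det\Phi_5)$. Each $c_j$ is a non-zero-divisor modulo $\det\Phi_5$, as one sees by filtering by powers of $v$. So $f\in(\det\Phi_5)$.

Suppose that $M$ is formal. Then there is an $A_\infty$-isomorphism $J\otimes_GT\cong H$ which induces the identity in cohomology. It turns $J$ into an $A_\infty$-module over $H$ with the standard cohomology. The obstructions to the formality of this module lie in the part of $\cE_0$ of degree $-1$, which is zero. We obtain an isomorphism of graded algebras $\cE_0\to\cE$. It restricts to an automorphism $\psi$ of $\cR$, and it identifies the successive quotients of the filtrations above.

For $i\leq4$ it follows that $\psi(z_i)(v,z)-\psi(z_i)(v,z')$ is divisible by $c_i$. Therefore
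$$\psi(z_i)=f_i(z_i)=\sum_{l\geq0}a_{il}v^lz_i^{l+1},\qquad a_{il}\in\K.$$
Here $a_{i0}\neq0$, since $\psi$ is an automorphism modulo the nilradical $(v)$. Put $u_i=(f_i(z_i)-f_i(z_i'))/c_i$ and
$$q_g=\det\Phi_5=c_1c_4(1+v^{2p}c_1^{2p})-c_2c_3.$$
The element $c_1c_4-c_2c_3$ annihilates the fifth quotient for $\cE_0$. Applying $\psi$ gives
$$c_1c_4u_1u_4-c_2c_3u_2u_3\in(q_g).$$
Since $c_1c_4$ is a non-zero-divisor modulo $q_g$, we deduce that
$$u_1u_4-(1+v^{2p}c_1^{2p})u_2u_3\in(q_g).$$
Set $z_k=z_k'=0$ for $k=2,3,4$. Then $q_g$ vanishes, and we obtain
$$\frac{f_1(z_1)-f_1(z_1')}{z_1-z_1'}=\lambda\bigl(1+v^{2p}(z_1-z_1')^{2p}\bigr),\qquad\lambda=\frac{a_{20}a_{30}}{a_{40}}\neq0.$$
The coefficients of $v^{2p}$ give
$$a_{1,2p}\sum_{k=0}^{2p}z_1^{2p-k}{z_1'}^{k}=\lambda\bigl(z_1^p-{z_1'}^p\bigr)^2.$$
The coefficient of $z_1^{2p}$ shows that $a_{1,2p}=\lambda$, while that of $z_1^{2p-1}z_1'$ shows that $a_{1,2p}=0$. This is a contradiction.
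\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
Combine Propositions \ref{prop:realize}, \ref{prop:collapse} and \ref{prop:nonformal}.
\end{proof}

\begin{rem}
The only higher operation in the model of $M$ is $m_{2p+2}$. The Euler derivation acts on it by $\pm2p=0$, and this is where the proof of Theorem \ref{thm:formal} stops. By Theorem \ref{thm:modp} and \cite[Theorem 1.1]{KMN2}, the associated bigraded algebra of ${\mathbb H}_*(LM)$ is $HH^{*,*}(H^*(M),H^*(M))$. We have not solved the multiplicative extension problems for $M$. Our results therefore leave open whether an isomorphism of {\it algebras} in Theorem \ref{thm:formal}(iii) forces formality in small characteristic.
\end{rem}

\end{document}
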